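\documentclass[11pt]{article}
\usepackage[margin=2.8cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\setlist[enumerate]{label={(\roman*)}}
\usepackage{hyperref}

\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\norm}[1]{\|#1\|_\infty}
\newcommand{\abs}[1]{|#1|}
\newcommand{\di}{\mathrm{d}}
\newcommand{\Eg}{E_\gamma}
\newcommand{\Egd}{E_\gamma^\delta}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{remark}[theorem]{Remark}

\title{Generalized MAP estimates for uniform priors: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Hard bounds on the unknown in a Bayesian inverse problem can be modeled by a uniform prior on an infinite-dimensional box. Clason, Helin, Kretschmann, and Piiroinen proved that the generalized MAP estimates for such a prior are exactly the minimizers of the negative log-likelihood over the box. We give a short, self-contained proof of their theorem. Instead of locating the balls of maximal posterior probability, we compare every ball with one explicit upper bound. A single asymptotic formula then yields both directions of the characterization as well as the statement on limits of maximizers at positive radius. The negative log-likelihood only has to be continuous on the box.
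\end{abstract}

\section{Introduction}

The solution of a Bayesian inverse problem is a probability measure, the \emph{posterior}, which is obtained by reweighting a \emph{prior} $\mu_0$ with a likelihood $\exp(-\Phi)$; see \cite{Stuart}. In practice, this measure is often represented by a most likely point, or \emph{maximum a posteriori (MAP) estimate}, in the hope that such a point can be computed by optimization. For an infinite-dimensional unknown, there is no Lebesgue density to maximize. The link to an optimization problem then has to be proved from a definition in terms of small ball probabilities.

Such a definition was given by Dashti, Law, Stuart, and Voss \cite{DLSV} in their study of Gaussian priors. Its relation to minimization has since been investigated in, e.g., \cite{HB,AKLS,Lambley}, and its variants are classified in \cite{KLS}. Because it keeps the center of the balls fixed, this definition can miss the boundary of the support of the prior, which is where constrained minimizers often lie. Clason, Helin, Kretschmann, and Piiroinen \cite{CHKP} therefore introduced \emph{generalized modes}, for which the centers are allowed to move. Their main theorem \cite[Sec.~5]{CHKP} concerns the uniform prior on a compact box $\Eg$ of null sequences and identifies the generalized MAP estimates with the solutions of
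\begin{equation*}
    \min_{x\in\Eg}\Phi(x).
\end{equation*}
A constrained problem also arises for the angular central Gaussian priors recently studied in \cite{LST}.

The proof in \cite{CHKP}, which is the only one known to us, is organized around centers $x^\delta$ that maximize the posterior probability of a ball of radius $\delta$ over a shrunken box $\Egd$. These are first shown to be global maximizers, by proving that spheres are null sets and that projecting a center onto $\Egd$ cannot decrease the probability of the ball. A limit of Onsager--Machlup type for pairs of centers then identifies the cluster points of $x^\delta$. Finally, a generalized MAP estimate is shown to be a minimizer by projecting its approximating sequence and comparing the result with a convergent subsequence of the $x^\delta$, while the reverse implication uses separate Lipschitz estimates.

Our contribution is to remove this detour. The maximal posterior probability of a ball never has to be attained or located, since it has an obvious upper bound $U^\delta$: the largest value of the likelihood times the largest prior probability of a ball, suitably normalized. Measured against $U^\delta$, the probability of a small ball is asymptotically a product of two factors, one from the likelihood and one from the prior, each of which is at most one. The theorem can be read off from this product. The dozen auxiliary statements behind the original proof are thus replaced by three lemmas of a few lines each. The monotonicity under projection, the null spheres, and the limit for pairs of centers are not needed, and the characterization of generalized MAP estimates involves neither the points $x^\delta$ nor subsequences.

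The individual ingredients are not new. The shrunken box, the projection onto it, and the fact that its points maximize the prior ball probability are from \cite[Sec.~4]{CHKP}; we reprove what we use. Treating the likelihood as nearly constant on a small ball is a standard step, used in \cite[Thm.~3.2]{DLSV}, \cite[Lem.~B.8]{AKLS}, and \cite[Sec.~5]{CHKP}, and it was observed in \cite[Sec.~2.1]{Lambley} that continuity suffices for it; see also \cite[Sec.~5]{KLS}. The two halves of our final argument follow the pattern of recovery sequence and lower bound from $\Gamma$-convergence \cite{DalMaso}.

\bigskip

Section~\ref{sec:modes} recalls the definition of generalized modes, and Section~\ref{sec:prior} establishes the properties of the prior that we need. The theorem is stated and proved in Section~\ref{sec:MAP}.

\section{Generalized modes}\label{sec:modes}

Consider a Borel probability measure $\mu$ on a separable Banach space $X$. We write $B^\delta(x)$ for the open ball with center $x$ and radius $\delta>0$ and set
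\begin{equation*}
    M^\delta:=\sup_{x\in X}\mu(B^\delta(x)),
\end{equation*}
which is positive by separability.

\begin{definition}[\cite{CHKP}]\label{def:gmode}
We call $\hat x\in X$ a \emph{generalized mode} of $\mu$ if each positive sequence $\delta_n\to0$ admits points $w_n\to\hat x$ in $X$ such that
\begin{equation*}
    \lim_{n\to\infty}\frac{\mu(B^{\delta_n}(w_n))}{M^{\delta_n}}=1.
\end{equation*}
If $\mu$ is a posterior, such a point is a \emph{generalized MAP estimate}.
\end{definition}

The \emph{strong modes} of \cite{DLSV} are the points for which one can always take $w_n=\hat x$.

\section{Small ball probabilities of uniform priors}\label{sec:prior}

From now on, $X=c_0$ is the space of real null sequences with the norm $\norm{x}=\sup_k\abs{x_k}$. Fix weights $\gamma_k\ge0$ with $\gamma_k\to0$ and independent random variables $\xi_k$ that are uniformly distributed on $[-1,1]$. The \emph{uniform prior} $\mu_0$ is the law of $\xi:=\{\gamma_k\xi_k\}_{k\in\N}$, which is a random element of $X$ as the norm limit of its truncations. It is concentrated on the first of the two boxes
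\begin{align*}
    \Eg&:=\{x\in X:\abs{x_k}\le\gamma_k\text{ for all }k\in\N\},\\
    \Egd&:=\{x\in X:\abs{x_k}\le(\gamma_k-\delta)_+\text{ for all }k\in\N\}\subset\Eg,
\end{align*}
where $\delta>0$ and $t_+:=\max\{t,0\}$.

\begin{lemma}\label{lem:box}
The set $\Eg$ is compact. For all $x\in\Eg$ and $\delta>0$, there is a point $P^\delta x\in\Egd$ with $\norm{P^\delta x-x}\le\delta$.
\end{lemma}
\begin{proof}
By a diagonal argument, any sequence in $\Eg$ has a subsequence that converges componentwise to a point of $\Eg$. This convergence is uniform, because the $k$th components of points in $\Eg$ differ by at most $2\gamma_k\to0$. For the second claim, clip each $x_k$ to the interval $[-(\gamma_k-\delta)_+,(\gamma_k-\delta)_+]$, which changes it by at most $\delta$.
\end{proof}

At a given radius, only finitely many components matter. We set
\begin{equation*}
    K^\delta:=\{k\in\N:\gamma_k\ge\delta\},\qquad
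    m^\delta:=\prod_{k\in K^\delta}\frac{\delta}{\gamma_k}>0,
\end{equation*}
where an empty product equals one. Since $\gamma_k\to0$, the set $K^\delta$ is finite and $\sup_{k\notin K^\delta}\gamma_k<\delta$.

\begin{lemma}\label{lem:prior}
For all $x\in X$ and $\delta>0$, we have $\mu_0(B^\delta(x))\le m^\delta$, with equality if $x\in\Egd$.
\end{lemma}
\begin{proof}
By independence, and since $\gamma_k\xi_k$ has the density $1/(2\gamma_k)$ on $[-\gamma_k,\gamma_k]$ for $k\in K^\delta$,
\begin{equation*}
    \mu_0(B^\delta(x))
    \le\prod_{k\in K^\delta}\mathbb{P}\bigl[\abs{\gamma_k\xi_k-x_k}<\delta\bigr]
    \le m^\delta.
\end{equation*}
Let $x\in\Egd$. Then $x_k=0$ for $k\notin K^\delta$, so that $\sup_{k\notin K^\delta}\abs{\gamma_k\xi_k-x_k}<\delta$ and the first inequality is an equality. So is the second, because $(x_k-\delta,x_k+\delta)\subset[-\gamma_k,\gamma_k]$ for $k\in K^\delta$.
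\end{proof}

\section{Variational characterization}\label{sec:MAP}

We now fix the data $y$ and a negative log-likelihood $\Phi:X\to\R$. In \cite{CHKP}, $\Phi$ is required to be Lipschitz continuous on bounded sets, which implies the following condition.

\begin{assumption}\label{ass:phi}
The restriction of $\Phi$ to $\Eg$ is continuous.
\end{assumption}

Since $\Eg$ is compact, $\Phi$ is then bounded on $\Eg$, and the posterior
\begin{equation*}
    \mu^y(A):=\frac1Z\int_{A\cap\Eg}e^{-\Phi}\,\di\mu_0,\qquad
    Z:=\int_{\Eg}e^{-\Phi}\,\di\mu_0,
\end{equation*}
is well defined. For the same reason, the functional
\begin{equation*}
    I:X\to\R\cup\{\infty\},\qquad
    I(x):=\begin{cases}\Phi(x)&\text{if }x\in\Eg,\\ \infty&\text{otherwise},\end{cases}
\end{equation*}
attains its minimum $I_*\in\R$. We write $J^\delta(x):=\mu^y(B^\delta(x))$ and $M^\delta=\sup_{x\in X}J^\delta(x)$. As in \cite{CHKP}, $x^\delta$ stands for any maximizer of $J^\delta$ over $\Egd$; see also Remark~\ref{rem:existence}.

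The proof rests on the bound
\begin{equation}\label{eq:bound}
    M^\delta\le U^\delta:=\frac{e^{-I_*}m^\delta}{Z},
\end{equation}
which is immediate from Lemma~\ref{lem:prior} and $\Phi\ge I_*$ on $\Eg$. The next lemma measures how far a small ball falls short of it. We use the convention $e^{-\infty}=0$.

\begin{lemma}\label{lem:key}
Under Assumption~\ref{ass:phi}, let $\delta_n\to0$ be positive and let $w_n\to x$ in $X$. Then
\begin{equation}\label{eq:key}
    \frac{J^{\delta_n}(w_n)}{U^{\delta_n}}
    =e^{I_*-I(x)}\,\frac{\mu_0(B^{\delta_n}(w_n))}{m^{\delta_n}}+o(1)
    \qquad\text{as }n\to\infty.
\end{equation}
\end{lemma}
\begin{proof}
All points of $B_n:=B^{\delta_n}(w_n)$ lie within $\delta_n+\norm{w_n-x}\to0$ of $x$. If $x\notin\Eg$, then $B_n$ eventually misses the closed set $\Eg$, and both fractions vanish. If $x\in\Eg$, we write the left-hand side as
\begin{equation*}
    \frac1{m^{\delta_n}}\int_{B_n\cap\Eg}e^{I_*-\Phi}\,\di\mu_0.
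\end{equation*}
By continuity at $x$, the integrand equals $e^{I_*-I(x)}+o(1)$ uniformly on $B_n\cap\Eg$. The claim follows since $\mu_0(B_n\cap\Eg)=\mu_0(B_n)\le m^{\delta_n}$.
\end{proof}

We can now prove the theorem of Clason, Helin, Kretschmann, and Piiroinen.

\begin{theorem}\label{thm:main}
Let Assumption~\ref{ass:phi} be satisfied and let $\{\delta_n\}_{n\in\N}\subset(0,\infty)$.
\begin{enumerate}
    \item Some subsequence of $\{x^{\delta_n}\}_{n\in\N}$ converges in norm to a point of $\Eg$.
    \item If $\delta_n\to0$, then all cluster points of $\{x^{\delta_n}\}_{n\in\N}$ minimize $I$.
    \item The generalized MAP estimates for $\mu^y$ are exactly the minimizers of $I$.
\end{enumerate}
\end{theorem}
\begin{proof}
\emph{Ad (i):} The sequence lies in the compact set $\Eg$.

\smallskip
For the other two claims, we note two consequences of \eqref{eq:key} that hold for every positive sequence $\delta_n\to0$.
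\begin{enumerate}[label=(\alph*)]
    \item If $x^*$ minimizes $I$, then $P^{\delta_n}x^*\to x^*$ and $J^{\delta_n}(P^{\delta_n}x^*)/U^{\delta_n}\to1$. Indeed, the convergence holds by Lemma~\ref{lem:box}, and both factors on the right of \eqref{eq:key} equal one by Lemma~\ref{lem:prior}.
    \item If $w_n\to x$ and $J^{\delta_n}(w_n)/U^{\delta_n}\to1$, then $x$ minimizes $I$. Indeed, the second factor is at most one by Lemma~\ref{lem:prior}, which forces $e^{I_*-I(x)}\ge1$.
\end{enumerate}
Fix a minimizer $x^*$ of $I$.

\smallskip
\emph{Ad (ii):} Since $P^\delta x^*\in\Egd$, we have $J^\delta(P^\delta x^*)\le J^\delta(x^\delta)\le U^\delta$. Hence $J^{\delta_n}(x^{\delta_n})/U^{\delta_n}\to1$ by (a), and (b) applies to every convergent subsequence.

\smallskip
\emph{Ad (iii):} Similarly, $J^\delta(P^\delta x^*)\le M^\delta\le U^\delta$ and (a) give $M^{\delta_n}/U^{\delta_n}\to1$ for every positive sequence $\delta_n\to0$. We may therefore replace $M^{\delta_n}$ by $U^{\delta_n}$ in Definition~\ref{def:gmode}. The two implications are then (a) and (b).
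\end{proof}

The following remarks comment on the statement and are not used in the proof.

\begin{remark}\label{rem:existence}
Claims (i) and (ii) concern given maximizers $x^\delta$, whose existence is taken for granted in \cite{CHKP}. It can be verified as follows. For $x\in\Egd$ and $z\in\Eg$, we have $\sup_{k\notin K^\delta}\abs{z_k-x_k}<\delta$. Thus $\norm{z-x}=\delta$ requires $\abs{z_k-x_k}=\delta$ for some $k\in K^\delta$, and such $z$ form a $\mu_0$-null set. By dominated convergence, $J^\delta$ is continuous at $x$. It therefore attains its maximum on the closed subset $\Egd$ of the compact set $\Eg$.
\end{remark}

\begin{remark}
The condition $\delta_n\to0$ in (ii) is implicit in \cite{CHKP}, where it is used in the proof, and it cannot be omitted. Take $\gamma_1>0$ and $\Phi(x)=-x_1$. For $\delta\ge\sup_k\gamma_k$, we have $\Egd=\{0\}$ and hence $x^\delta=0$, which does not minimize $I$.
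\end{remark}

\begin{remark}
The related results of \cite{CHKP} can be recovered as well. Choosing $\Phi=0$ shows that $\Eg$ is the set of generalized modes of the prior. If $w_i^\delta\in\Egd$ and $w_i^\delta\to x_i$ as $\delta\to0$ for $i=1,2$, then dividing two instances of \eqref{eq:key} gives the generalized Onsager--Machlup relation
\begin{equation*}
    \lim_{\delta\to0}\frac{J^\delta(w_1^\delta)}{J^\delta(w_2^\delta)}=e^{I(x_2)-I(x_1)}.
\end{equation*}
Finally, (iii) fails for strong modes. In the example of the previous remark, every minimizer $x$ has first component $\gamma_1$. For $\delta\le\gamma_1$, this halves one factor in the proof of Lemma~\ref{lem:prior}, so that $J^\delta(x)\le U^\delta/2$, whereas $M^\delta/U^\delta\to1$.
\end{remark}

\section{Conclusion}

The variational characterization of generalized MAP estimates for uniform priors follows from the fact that the elementary bound \eqref{eq:bound} is asymptotically sharp. The product structure of the prior enters only through Lemmas~\ref{lem:box} and~\ref{lem:prior}, which say that the prior is concentrated on a compact set and that every point of this set lies close to the center of a ball of maximal prior probability. The same argument thus applies to any prior with these two properties. It does not cover priors such as truncated Gaussians, for which the likelihood has to be balanced against a non-constant contribution from the prior.

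\end{document}
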